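\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A note on exchange and uniform finiteness in fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Kk}{\mathbb{K}}
\newcommand{\bb}{{\bar{b}}}
\newcommand{\bx}{{\bar{x}}}
\newcommand{\by}{{\bar{y}}}
\DeclareMathOperator{\acl}{acl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
  Consider an expansion of a field in whose theory algebraic closure
  satisfies exchange.  Such a theory is known to eliminate
  $\exists^\infty$.  We give a proof directly from the definitions,
  using compactness and a single instance of exchange, and no dimension
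  theory.  The point is that definable sets lying in proper subfields
  have bounded size, and that every finite definable set lies in a
  proper subfield after passing to an elementary extension.  The same
  bound shows at once that the field is perfect and that all its
  infinite definable sets have the same cardinality.
\end{abstract}

\maketitle

\section{Introduction}

In this note, $T$ is a complete theory of fields in an arbitrary
language containing the language of rings, and $\Kk$ is a monster model
of $T$.  Definable sets may involve parameters, and $\acl(-)$ is
algebraic closure in the sense of model theory.  We are concerned with
two properties of $T$:
\begin{enumerate}
\item \emph{Exchange}: in every model, if
  $a \in \acl(Cc) \setminus \acl(C)$, then $c \in \acl(Ca)$.  Here $a$
  and $c$ are elements and $C$ is a set.
\item \emph{Uniform finiteness}: for each formula $\varphi(\bx,\by)$
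  there is an integer $N$ such that every finite set of the form
  $\varphi(K,\bb)$, with $K \models T$ and $\bb$ in $K$, has at most
  $N$ elements.
\end{enumerate}
Property (2) amounts to elimination of $\exists^\infty$, since it lets
us replace $\exists^\infty \bx$ by $\exists^{>N} \bx$.  In the
terminology of \cite{HP,gagelman}, $T$ is \emph{pregeometric} when it
has the first property, and \emph{geometric} when it has both.

We give a short proof that (1) implies (2) (Theorem~\ref{main}).  This
is the main theorem of Johnson and Ye \cite[Theorem~2.5]{JY}, who used
it to answer a question of Junker and Koenigsmann
\cite[Question~1]{JK}.  It appears earlier in work of Fornasiero
\cite[Lemma~3.47]{fornasiero}, who credits both statement and proof to
Dolich, Miller, and Steinhorn \cite[1.18]{DMS}.

The proofs in \cite{fornasiero,JY} follow the same plan, which is also
the one recalled in the recent paper \cite[Section~2]{FKM}.  One first
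sets up the dimension attached to $\acl$, and needs to know that it is
independent of the parameters, additive on products, and monotone under
definable injections.  One then shows that for $X \subseteq K$, either
some map $(x,y) \mapsto tx+y$ is injective on $X^2$, or every element of
$K$ is a ratio of differences of elements of $X$.  Finally, dimension
turns this dichotomy into a first-order test for $X$ to be infinite.

We keep the expression $tx+y$, but need neither the dimension, nor the
set of ratios, nor the test.  Instead we bound the finite sets directly.
The only algebra involved is that distinct cosets of a subgroup are
disjoint, and nothing is quoted beyond the compactness theorem.  The
intermediate statement, Lemma~\ref{bound}, also yields the perfectness
and one-cardinal results of \cite{JY} (Proposition~\ref{generate}).

\section{From exchange to uniform finiteness}

Recall that if $C \subseteq \Kk$ is finite, then $\acl(C)$ is small, so
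by saturation it contains no infinite definable subset of $\Kk$.

\begin{lemma} \label{bound}
  Suppose $T$ is pregeometric, and let $\varphi(x,\by)$ be a formula
  with $x$ a single variable.  There is an integer $N$ such that
  whenever $K \models T$ and $X = \varphi(K,\bb)$ lies in a proper
  subfield of $K$ (definable or not), we have $|X| \le N$.
\end{lemma}
\begin{proof}
  Suppose $X$ lies in a subfield $F \subsetneq K$, and take
  $t \in K \setminus F$.  For distinct $x,x' \in F$ we have
  $t(x-x') \notin F$, so the cosets $tx+F$ and $tx'+F$ are disjoint.
  In particular,
  \begin{equation} \label{star} \tag{$*$}
    \text{the translates } tx + X, \text{ for } x \in X,
    \text{ are pairwise disjoint.}
  \end{equation}
  This is a first-order condition on $(\bb,t)$.  If there is no bound
  $N$, then compactness gives $\bb, t$ in $\Kk$ such that
  $X = \varphi(\Kk,\bb)$ is infinite and \eqref{star} holds.  Let
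  $C = \bb t$, and choose in turn
  \[
    a \in X \setminus \acl(C), \qquad
    c \in (ta + X) \setminus \acl(Ca).
  \]
  By \eqref{star}, $a$ is the only $x \in X$ with $c \in tx+X$.  So
  $a \in \acl(Cc)$, and exchange gives $c \in \acl(Ca)$, a
  contradiction.
\end{proof}

\begin{theorem} \label{main}
  Every complete pregeometric theory $T$ expanding the theory of fields
  is geometric.
\end{theorem}
\begin{proof}
  We may assume that the models of $T$ are infinite.  A finite subset
  of $K^n$ lies in the product of its $n$ finite coordinate
  projections, so it is enough to treat formulas $\varphi(x,\by)$ with
  $x$ a single variable.  Take $N$ from Lemma~\ref{bound}.  Suppose
  $X = \varphi(K,\bb)$ is finite, and let $K^*$ be a proper elementary
  extension of $K$.  Then $\varphi(K^*,\bb) = X$ lies in the proper
  subfield $K$ of $K^*$.  Hence $|X| \le N$.
\end{proof}

Several ideas here have precedents.  Condition \eqref{star} says that
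$(x,y) \mapsto tx+y$ is injective on $X^2$, and the use of this map
comes from \cite{DMS,fornasiero,JY}; Johnson also uses it for dp-minimal
fields \cite[Observation~3.1]{canonical}.  Choosing elements linearly
independent over the field generated by a finite set is how Dolich and
Goodrick approach uniform finiteness under a different hypothesis,
finite inp-rank \cite[Lemma~2.1 and Corollary~2.2]{DG}.  The passage
from $K$ to $K^*$ is taken from the classical proof that a theory
without Vaughtian pairs eliminates $\exists^\infty$
\cite[Section~5.5]{TZ}.

\begin{remark}
  The earlier description of $K$ by ratios can be recovered afterwards.
  The end of the proof of Lemma~\ref{bound} shows that if
  $X \subseteq \Kk$ is infinite and definable, then \eqref{star} fails
  for every $t$.  Thus every $t$ has the form $(y'-y)/(x-x')$ with
  $x,x',y,y' \in X$ and $x \ne x'$.  This conclusion is first-order, so
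  it holds in all models.
\end{remark}

\section{Subfields and cardinalities}

The next two results are known; see
\cite[Lemma~2.2, Corollary~2.9, and Proposition~3.1]{JY} and
\cite[Lemma~3.47]{fornasiero}.  We include them to show that they too
can be proved without dimension.

\begin{proposition} \label{generate}
  Suppose $T$ is pregeometric and $K \models T$.
  \begin{enumerate}
  \item Each infinite definable subset of $K$ generates $K$ as a field.
  \item Each infinite definable subset of $K^n$ has cardinality $|K|$.
  \item $K$ is perfect.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \begin{enumerate}
  \item By Lemma~\ref{bound}, such a set lies in no proper subfield.
  \item Let $X$ be the set.  Some coordinate projection $Y$ of $X$ is
    infinite, and generates $K$ by (1).  So
    $|K| = |Y| \le |X| \le |K|^n = |K|$.
  \item We may assume that $K$ is infinite and has characteristic
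    $p > 0$.  The $p$th powers form an infinite definable subfield,
    which equals $K$ by (1). \qedhere
  \end{enumerate}
\end{proof}

Junker and Koenigsmann \cite[Definition~1.1]{JK} call a field
\emph{very slim} when, in each of its elementary extensions, $\acl(A)$
is always the relative algebraic closure of the subfield generated by
$A$.

\begin{corollary}
  Very slim fields are perfect and have geometric theories.
\end{corollary}
\begin{proof}
  Algebraic dependence in fields satisfies exchange, so
  Theorem~\ref{main} and Proposition~\ref{generate}(3) apply.
\end{proof}

\end{document}
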